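\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\pat}{\partial_t}
\newcommand{\pan}{\partial_{\mathbf n}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{teo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{corol}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{remark}{Remark}

\title[Attractor dimension in chemotaxis]{On the exact order of the attractor dimension for the chemotaxis-growth system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the fully parabolic Keller-Segel system with a growth term in a smooth bounded domain $\Omega\subset\RR^d$. In the plane, the known estimates for the dimension of its global attractor are linear in the chemotactic coefficient $\chi$ from below and at best quadratic from above. We close this gap: for large $\chi$, the Hausdorff and fractal dimensions are both comparable to $\chi|\Omega|$. This holds for cubic kinetics and also for the quadratic logistic term, which is the borderline case. In dimension $d$ the order is $\chi^{d/2}|\Omega|$, provided the damping has degree at least $\max\{2,1+d/2\}$. We also construct an exponential attractor whose dimension has the same order, and we bound the topological entropy. The proof measures volumes in $H^{-1}\times H^1$, where their growth is controlled by space-time averages of the solution.
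\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the long-time dynamics of the chemotaxis-growth system
\begin{align}
\pat u&=\Delta u-\chi\nabla\cdot(u\nabla v)+rF(u),\label{eq1}\\
\tau\pat v&=\Delta v-v+u,\label{eq2}
\end{align}
in a bounded connected domain $\Omega\subset\RR^d$ with $C^\infty$ boundary. We impose $\pan u=\pan v=0$ on $\partial\Omega$, the initial data are nonnegative, and $\chi,r,\tau>0$. The main examples of kinetics are the logistic and the cubic ones,
\begin{equation}\label{examples}
F(u)=u(1-u)\qquad\text{and}\qquad F(u)=u(1-u)(u-u_*),\quad 0\le u_*<1.
\end{equation}
For $d=2$ the system has a finite-dimensional global attractor $\cA$. We determine how its dimension grows with the strength of chemotaxis: for both kinetics and for large $\chi$,
\begin{equation}\label{main2d}
c\,\chi|\Omega|\le\dim_H\cA\le\dim_f\cA\le C\chi|\Omega|.
\end{equation}
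The constants do not depend on $\chi$, on $r$ or on the size of $\Omega$.

\subsection{Motivation}
\subsubsection{Pattern formation}
In the model of Keller \& Segel \cite{KS}, cells of density $u$ secrete a chemical of concentration $v$ and move up its gradient. Mimura \& Tsujikawa \cite{MT} added cell growth in order to describe aggregation patterns in bacterial colonies. With general coefficients their system reads
\[
\pat u=D_u\Delta u-\chi_0\nabla\cdot(u\nabla v)+f(u),\qquad \pat v=D_v\Delta v-k_1v+k_2u.
\]
If $\bar u$ is the carrying capacity, a change of units turns it into \eqref{eq1}-\eqref{eq2} with $\chi=\chi_0k_2\bar u/(D_uk_1)$ and $\tau=D_u/D_v$. When $\chi$ is large the homogeneous state is unstable. Simulations show aggregates that keep appearing and merging in an irregular way, even for $d=1$, see Painter \& Hillen \cite{PH}.

\subsubsection{Degrees of freedom}
The dimension of $\cA$ measures how many parameters are needed to describe this motion. There is a natural guess for it. The homogeneous state is unstable down to wavelengths of order $\chi^{-1/2}$, which gives about $\chi^{d/2}|\Omega|$ unstable modes. However, the solutions on $\cA$ need not be close to the homogeneous state. They may form tall and narrow spikes, and the available bounds for their height are exponentially large in $\chi$. The question is whether such finer structures carry additional degrees of freedom. By \eqref{main2d}, they can change the count only by a constant factor.

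\subsection{Plan of the paper and overview of our results}
Section \ref{S:prior} reviews earlier work, Section \ref{S:prel} fixes the assumptions and the notation, and Section \ref{S:results} contains the statements.

In Section \ref{S:abs} we construct a smooth absorbing set. The core of the paper is Section \ref{S:vol}, where we estimate the growth of volumes under the linearized flow. In Section \ref{S:upper} we deduce from it upper bounds for
\begin{itemize}
\item the dimension of the global attractor and of an exponential attractor,
\item the topological entropy and the instability index of every steady state.
\end{itemize}
The matching lower bound for the dimension is proved in Section \ref{S:lower}. Some standard tools are gathered in the Appendix.

\subsection{Novelties}
The new result is the upper bound. For the planar cubic problem it lowers the order $\chi^2$ of Nakaguchi \& Efendiev \cite{NE} to the optimal order $\chi$. We are not aware of an earlier bound of the correct order for the logistic term, or in any other space dimension.

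The planar logistic case is critical. The damping controls the space-time average of $u^2$ uniformly in $\chi$, with nothing to spare. If a perturbation $(U,V)$ is measured in $L^2\times H^2$, one meets the term $\chi\int u\nabla V\cdot\nabla U$, and the estimate fails by a logarithm because $H^2\not\subset W^{1,\infty}$. We work one derivative lower, in $H^{-1}\times H^1$. There both chemotactic terms act as a potential of size $\chi(u+|D^2v|)$, which the Lieb-Thirring inequality handles without loss. A logarithm does appear in the reaction term, but that term carries no factor $\chi$, and an entropy estimate is enough to absorb it.

We do not track the dependence on $\tau$, and we do not claim that the entropy bound is sharp.

\section{Some prior results}\label{S:prior}

\subsection{Existence of attractors}
Osaki \& Yagi \cite{OY} constructed finite-dimensional attractors for one-dimensional Keller-Segel equations. Osaki, Tsujikawa, Yagi \& Mimura \cite{OTYM} proved global existence and the existence of an exponential attractor for the planar system with growth. Aida, Efendiev \& Yagi \cite{AEY} treated nonsmooth domains. Burczak \& Granero-Belinch\'on \cite{BG} obtained an attractor for a one-dimensional logistic system with fractional diffusion. For $d\ge3$, Winkler \cite{W} proved boundedness in convex domains when the quadratic damping is strong enough. In the planar logistic case, Jin \& Xiang \cite{JX} gave explicit bounds for $\|u\|_{L^\infty}$, which grow exponentially in $\chi^2$.

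\subsection{Estimates of the dimension}
Aida, Tsujikawa, Efendiev, Yagi \& Mimura \cite{ATEYM} studied the unstable manifold of the homogeneous state and obtained a lower bound that is linear in $\chi$. Efendiev \& Nakaguchi \cite{EN} proved an upper bound that is polynomial in $\chi$. Using the nonnegativity of solutions, Nakaguchi \& Efendiev \cite{NE} improved it, for $d=2$ and $F(u)=u^2(1-u)$, to
\[
C_1\chi\le\dim\cA\le C_2(\chi^2+1).
\]
To our knowledge this gap has not been narrowed since. Polynomial bounds for the dimension of an exponential attractor were found by Efendiev, Nakaguchi \& Osaki \cite{ENO}.

\subsection{The method of volume contraction}
Estimating dimensions through the contraction of volumes is due to Douady \& Oesterl\'e \cite{DO} and Constantin, Foias \& Temam \cite{CFT}. Its combination with the Lieb-Thirring inequality \cite{LT} is classical in fluid mechanics, see Temam \cite{T}. Exponential attractors, and the construction that we follow, come from Eden, Foias, Nicolaenko \& Temam \cite{EFNT}. Our two lemmas on orthonormal families use the spectral splitting of Rumin \cite{R}. The identity \eqref{stress} below is the stress tensor identity familiar from $H^{-1}$ stability estimates for Coulomb flows, see for instance Serfaty \cite{S}.

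\section{Preliminaries}\label{S:prel}

\subsection{Assumptions and constants}
Throughout the paper
\[
q=1+\frac d2,\qquad q'=1+\frac2d,\qquad M=\chi+r+|\Omega|^{-2/d}.
\]
We assume that $F\in C^\infty(\RR)$, $F(0)=F(1)=0$ and $\sigma:=-F'(1)\ge0$. We also assume that, for some $b_1,b_2>0$ and some $\kappa\ge\max\{2,q\}$,
\begin{equation}\label{hyp}
F(s)\le b_1-b_2s^\kappa,\qquad |F'(s)|\le b_1(1+s)^{\kappa-1}\qquad\text{for }s\ge0.
\end{equation}
This covers the logistic term in \eqref{examples} for $d\le2$ and the cubic term for $d\le4$.

The letters $C,c$ denote positive constants that depend only on $d$, $\tau$, $F$ and the \emph{shape} of $\Omega$, meaning that they are the same for all dilates $L\Omega$. In particular, they do not depend on $\chi$ or $r$. The constants $C_p$ may also depend on an exponent $p$. Constants that may depend on all the parameters are denoted by $C_*$. Integrals are over $\Omega$ unless indicated, and $\|\cdot\|$ is the $L^2(\Omega)$ norm.

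\subsection{The Neumann Laplacian}
Let $0=\lambda_0<\lambda_1\le\cdots$ be the Neumann eigenvalues of $-\Delta$, with orthonormal eigenfunctions $e_k$. We need four classical facts. Each of them is invariant under dilations, so the constants depend on $\Omega$ only through its shape.

First, for $1<p<\infty$ and $\phi\in W^{2,p}(\Omega)$ with $\pan\phi=0$ (see \cite{G}),
\begin{equation}\label{elliptic}
\|D^2\phi\|_{L^p}\le C_p\|\Delta\phi\|_{L^p}.
\end{equation}

Second, if $\tau\pat y=\Delta y-y+h$, $\pan y=0$ and $y(0)=0$, then
\begin{equation}\label{maxreg}
\|\Delta y\|_{L^p(\Omega\times(0,T))}\le C_p\|h\|_{L^p(\Omega\times(0,T))},\qquad 1<p<\infty,
\end{equation}
uniformly in $T$. Without the term $-y$, this is the scale-invariant maximal regularity estimate for the heat equation \cite{La}. That term can be moved to the right-hand side, because Duhamel's formula gives $\|y\|_{L^p}\le\|h\|_{L^p}$ on $\Omega\times(0,T)$.

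Third, the heat kernel satisfies (see \cite{D})
\begin{equation}\label{heat}
\sum_ke^{-t\lambda_k}e_k(x)^2\le C\big(t^{-d/2}+|\Omega|^{-1}\big),\qquad t>0,\ x\in\Omega.
\end{equation}

Fourth, $N(\lambda)=\#\{k:\lambda_k\le\lambda\}$ obeys Weyl's law $N(\lambda)\sim w_d|\Omega|\lambda^{d/2}$, where $w_d>0$ and $w_2=1/(4\pi)$. As $N\ge1$, it follows that
\begin{equation}\label{weyl}
c|\Omega|\lambda^{d/2}\le N(\lambda)\le C\big(1+|\Omega|\lambda^{d/2}\big),\qquad\lambda\ge0.
\end{equation}

We write $A=M-\Delta$ with Neumann conditions. Its eigenvalues are $a_k=M+\lambda_k$, and $P_K$ is the spectral projection onto $\{a_k\le K\}$. Then
\begin{equation}\label{local}
n_K(x):=\sum_{a_k\le K}e_k(x)^2\le CK^{d/2}\qquad\text{for all }K>0.
\end{equation}
Indeed, $n_K=0$ for $K<M$. For $K\ge M$ we use \eqref{heat} with $t=1/K$, together with $|\Omega|^{-1}\le M^{d/2}$.

\subsection{Solutions and attractors}
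Fix $p_0>\max\{2,d\}$. Let $X=C(\overline\Omega)\times W^{1,p_0}(\Omega)$, and let $X_+$ be its cone of nonnegative pairs. Each $z\in X_+$ gives rise to a unique maximal nonnegative classical solution $S(t)z=(u(t),v(t))$, which is global unless its $X$ norm blows up; see \cite[Lemma 1.1]{W} and \cite[Lemma 3.1]{BBTW}. It is obtained by a contraction argument from Duhamel's formula, so it depends smoothly on $z$.

\begin{defi}
The \emph{global attractor} is the compact set $\cA\subset X_+$ that satisfies $S(t)\cA=\cA$ and attracts every bounded subset of $X_+$. It consists of the values of the bounded nonnegative solutions defined for all $t\in\RR$. An \emph{exponential attractor} is a compact set $\cM\supset\cA$ of finite fractal dimension that satisfies $S(t)\cM\subset\cM$ and attracts every bounded subset of $X_+$ at an exponential rate.
\end{defi}

The Hausdorff and fractal (upper box-counting) dimensions are denoted by $\dim_H$ and $\dim_f$.

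\subsection{The linearized system}
For a pair $Z=(U,V)$ we always write $\Phi=A^{-1}U$. We use the Hilbert spaces $H=H^1(\Omega)'\times H^1(\Omega)$ and $\cV=L^2(\Omega)\times D(A)$, with norms
\[
\|Z\|_H^2=\|A^{1/2}\Phi\|^2+\tau\|A^{1/2}V\|^2,\qquad \|Z\|_\cV^2=\|U\|^2+\|AV\|^2.
\]
The linearization of \eqref{eq1}-\eqref{eq2} along $S(t)z$ is
\[
\pat U=\Delta U-\chi\nabla\cdot(U\nabla v+u\nabla V)+rF'(u)U,\qquad \tau\pat V=\Delta V-V+U,
\]
with Neumann conditions. Its weak form is $(\pat Z,\tilde Z)_H=\cL_{S(t)z}(Z,\tilde Z)$ for all $\tilde Z\in\cV$, where
\begin{multline*}
\cL_{(u,v)}(Z,\tilde Z)=\int U\Delta\tilde\Phi+\int(\Delta V-V+U)A\tilde V\\
+\chi\int(U\nabla v+u\nabla V)\cdot\nabla\tilde\Phi+r\int F'(u)U\tilde\Phi.
\end{multline*}
We denote the solution operator by $D(t,z):Z(0)\mapsto Z(t)$. For $z$ in the absorbing set below, it is a compact operator on $H$ when $t>0$ (Lemma \ref{L:diff}). We write $\omega_j(t,z)$ for the product of its $j$ largest singular values.

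\section{Statement of results}\label{S:results}

\subsection{Absorbing set}
The first theorem is essentially known, at least for $d\le2$ (see \cite{OY,OTYM}). We include a proof in order to cover all the kinetics in \eqref{hyp}.

\begin{teo}\label{T:abs}
All solutions with data in $X_+$ are global. There is a compact set $\cB\subset X_+$ that absorbs every bounded subset of $X_+$, satisfies $S(t)\cB\subset\cB$, and is bounded in $C^k(\overline\Omega)^2$ for every $k$. Its elements satisfy the Neumann conditions, and the global attractor $\cA\subset\cB$ exists. Moreover, for every $k$ and every $0<\gamma<1$,
\begin{equation}\label{interp}
\|z-z'\|_{C^k}\le C_*(k,\gamma)\|z-z'\|_H^\gamma\qquad\text{for }z,z'\in\cB.
\end{equation}
\end{teo}

Since $\gamma$ is arbitrary, a subset of $\cB$ has the same Hausdorff dimension, and the same fractal dimension, in $H$, in $L^2\times H^1$, in $X$ and in every $C^k$ with $k\ge1$. Hence we need not specify the norm.

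\subsection{Contraction of volumes}
Our main estimate is the following.

\begin{teo}\label{T:vol}
There are numbers $B=C|\Omega|M^{q}$ and $\beta=c|\Omega|^{-2/d}$, and a time $T_0$, such that
\[
\omega_j(T,z)\le\exp\big(T(B-\beta j^{q'})\big)\qquad\text{for all }j\ge1,\ z\in\cB,\ T\ge T_0.
\]
\end{teo}

\subsection{Dimension of the attractors}
\subsubsection{Upper bound}

\begin{teo}\label{T:upper}
For all $\chi,r>0$ there is an exponential attractor $\cM\subset\cB$ with
\begin{equation}\label{upper}
\dim_f\cA\le\dim_f\cM\le C\big(1+|\Omega|(\chi+r)^{d/2}\big).
\end{equation}
The right-hand side of \eqref{upper} also bounds the number of eigenvalues with nonnegative real part of the linearization at any nonnegative steady state. The topological entropy of $S(1)$ on $\cA$ is at most $C|\Omega|M^{1+d/2}$.
\end{teo}

\subsubsection{Lower bound}
The next theorem is the bound of \cite{ATEYM}, written in our setting.

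\begin{teo}\label{T:lower}
Let $\cN=\#\{k:(\lambda_k+1)(\lambda_k+r\sigma)<\chi\lambda_k\}$. Then $\dim_H\cA\ge\cN$.
\end{teo}

\subsubsection{The exact order}

\begin{corol}\label{C:sharp}
There is $C_1$, depending only on $d$, $F$ and the shape of $\Omega$, such that for $\chi\ge C_1(1+r+|\Omega|^{-2/d})$
\[
c\,\chi^{d/2}|\Omega|\le\dim_H\cA\le\dim_f\cA\le\dim_f\cM\le C\chi^{d/2}|\Omega|.
\]
\end{corol}

For $d=2$ this is \eqref{main2d}. In particular, the dimension of $\cM$ has the smallest order that an exponential attractor can have.

\begin{remark}
If the source is written as $ru-\mu u^2$, we multiply $u$ and $v$ by $\mu/r$. This gives \eqref{eq1}-\eqref{eq2} with $\chi r/\mu$ in place of $\chi$. Thus, in the plane, the dimension is comparable to $\chi r|\Omega|/\mu$ as soon as $\chi r/\mu\ge C_1(1+r+|\Omega|^{-1})$.
\end{remark}

In large domains the dimension is proportional to the volume for every $\chi$ above the Turing threshold.

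\begin{corol}\label{C:ext}
Fix $\Omega$, $r$ and $\chi>(1+\sqrt{r\sigma})^2$, and let $\cA_L$ be the attractor in $L\Omega$. Then
\[
0<\liminf_{L\to\infty}\frac{\dim_H\cA_L}{L^d}\le\limsup_{L\to\infty}\frac{\dim_f\cA_L}{L^d}<\infty.
\]
\end{corol}

\section{Proof of Theorem \ref{T:abs}: Absorbing set}\label{S:abs}

The dependence on the parameters plays no role in this section. We call a quantity \emph{eventually bounded} if it is at most $C_*$ for $t\ge t_1$, where $C_*$ is independent of the data and $t_1$ depends only on their norm in $X$. We first argue for global solutions and exclude blow-up in Part 3.

\textbf{Part 1. (mass and signal)}
Integration over $\Omega$ gives
\[
\frac d{dt}\int u\le r\Big(b_1|\Omega|-b_2\int u^\kappa\Big),\qquad\tau\frac d{dt}\int v=\int u-\int v.
\]
By Jensen's inequality, $\int u$, $\int v$ and $\int_t^{t+1}\!\int u^\kappa$ are eventually bounded. On $(t-1,t+1)$ we split $v$ into the free evolution of $v(t-1)$ and a solution with zero initial datum. On $(t,t+1)$ the former is bounded in $W^{2,q}$ in terms of $\int v(t-1)$. The latter is controlled by \eqref{maxreg}. Since $q\le\kappa$, we conclude that $\int_t^{t+1}\|\Delta v\|_{L^q}^q$ is eventually bounded.

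\textbf{Part 2. ($L^p$ bounds)}
For $p\ge2$ and $y=u^{p/2}$ we have
\[
\frac1p\frac d{dt}\int u^p+\frac{4(p-1)}{p^2}\|\nabla y\|^2=-\frac{p-1}p\chi\int y^2\Delta v+r\int u^{p-1}F(u).
\]
The H\"older and Gagliardo-Nirenberg inequalities give
\[
\int y^2|\Delta v|\le\|\Delta v\|_{L^q}\|y\|_{L^{2q'}}^2\le C_*\|\Delta v\|_{L^q}\|y\|_{H^1}^{2/q'}\|y\|^{2/q}.
\]
By Young's inequality and \eqref{hyp} we obtain, with $C_*$ depending on $p$,
\begin{equation}\label{Lp}
\frac d{dt}\int u^p+\frac1{C_*}\int u^{p+1}\le C_*\big(1+\|\Delta v\|_{L^q}^q\big)\Big(1+\int u^p\Big).
\end{equation}
Suppose that $\int_t^{t+1}\!\int u^p$ is eventually bounded. Then so is $\int u^p$, by Lemma \ref{L:gronwall}, and so is $\int_t^{t+1}\!\int u^{p+1}$, by \eqref{Lp}. Part 1 starts this induction at $p=2$. Hence every $L^p$ norm of $u$ with $p<\infty$ is eventually bounded.

\textbf{Part 3. (smoothness)}
Take $p$ large. The $L^p$-$L^\infty$ estimates for the Neumann heat semigroup, applied to \eqref{eq2}, show that $\|v\|_{W^{1,\infty}}$ is eventually bounded. So $u\nabla v$ and $F(u)$ are eventually bounded in $L^p$. The same estimates, applied to \eqref{eq1}, then bound $\|u\|_{L^\infty}$. On a finite interval of existence the same argument, with the ordinary Gronwall lemma, bounds the $X$ norm. Thus every solution is global.

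We have found a bounded absorbing set $\cB_0\subset X_+$. Choose $t_0$ with $S(t)\cB_0\subset\cB_0$ for $t\ge t_0$, and let $\cB$ be the closure of $\bigcup_{t\ge t_0+1}S(t)\cB_0$. By parabolic regularity, $\cB$ is bounded in every $C^k$. So it is compact, absorbing and positively invariant, and the global attractor exists by \cite[Theorem I.1.1]{T}.

\textbf{Part 4. (equivalence of norms)}
Let $Z=(U,V)=z-z'$ with $z,z'\in\cB$. Then $Z$ is bounded in every Sobolev space $H^l$, so
\[
\|U\|^2\le\|A^{-1/2}U\|\,\|A^{1/2}U\|\le C_*\|Z\|_H\|U\|^{1-1/l}.
\]
Hence $\|U\|+\|V\|\le C_*\|Z\|_H^{l/(l+1)}$. We interpolate the $C^k$ norm between $L^2$ and $H^l$ and take $l$ large. This gives \eqref{interp}.\qed

\section{Proof of Theorem \ref{T:vol}: Contraction of volumes}\label{S:vol}

For $z=(u,v)\in\cB$ we define
\[
G=M+\chi u+\chi|D^2v|,\qquad g=r|F'(u)|,
\]
and, for $K\ge0$,
\[
\varphi(K)=\begin{cases}M^{q-2}\log(e+K/M)&\text{if }d\le2,\\ K^{q-2}&\text{if }d\ge3.\end{cases}
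\]
We will bound the trace of $\cL_z$ in terms of $\int\big(G^q+g^2\varphi(g)\big)$. We begin with the time average of this quantity.

\subsection{Space-time averages}
For a nonnegative function $h$ of the solution $S(t)z$ we set
\[
\av h=\limsup_{T\to\infty}\ \sup_{z\in\cB}\ \frac1{T|\Omega|}\int_0^T\!\!\int h\,dx\,dt.
\]
This functional is monotone and subadditive, and it satisfies H\"older's inequality. It is finite for all the functions below, because $\cB$ is bounded in $C^2$.

The damping bounds the time integral of a power of $u$, and this bound passes to the highest derivatives of $v$. This is a known device, see \cite{OTYM}, \cite[Lemma 2 and Theorem 5]{BG} and \cite{JX}. What matters here is how the constants depend on $\chi$.

\begin{lem}\label{L:av}
We have $\av{G^q+g^2\varphi(g)}\le CM^q$.
\end{lem}

\begin{proof}
Write $w=1+u$ and $\Lambda=1+\chi/r$, so that $r\le r\Lambda\le M$.

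\textbf{Step 1. (the signal)}
We split $v=e^{t(\Delta-1)/\tau}v(0)+y$. The Laplacian of the first term is $e^{t(\Delta-1)/\tau}\Delta v(0)$, which decays exponentially in $L^p$, uniformly on $\cB$. Therefore \eqref{maxreg} and \eqref{elliptic} give
\begin{equation}\label{avv}
\av{|D^2v|^p}\le C_p\av{u^p},\qquad1<p<\infty.
\end{equation}

\textbf{Step 2. (a family of estimates)}
Let $\eta\ge0$ be smooth and nondecreasing on $[0,\infty)$, and put
\[
h(u)=\int_0^u\eta(\xi)\,d\xi,\qquad E(u)=\int_0^u\xi\eta'(\xi)\,d\xi.
\]
Testing \eqref{eq1} with $\eta(u)$, we get
\[
\frac d{dt}\int h(u)+\int\eta'(u)|\nabla u|^2=-\chi\int E(u)\Delta v+r\int\eta(u)F(u).
\]
The time derivative disappears in the average, since $\int h(u)$ is bounded on $\cB$. By \eqref{hyp} we have $F(u)\le C-cw^\kappa$. Hence
\begin{equation}\label{family}
\av{w^\kappa\eta(u)}\le C\av{\eta(u)}+C\frac\chi r\av{E(u)|\Delta v|}.
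\end{equation}
The choice $\eta=1$ gives
\begin{equation}\label{av0}
\av{w^\kappa}\le C.
\end{equation}
Since $1<q\le\kappa$, the bounds \eqref{avv} and \eqref{av0} imply $\av{G^q}\le CM^q$.

It remains to estimate $g^2\varphi(g)$. Note that $g\le b_1rw^{\kappa-1}$. For $d\le2$ this gives
\begin{equation}\label{gphi}
g^2\varphi(g)\le CM^{q-2}r^2w^{2\kappa-2}(1+\log w).
\end{equation}

\textbf{Step 3. (the case $\kappa=2$)}
Here $d\le2$. Take $\eta(u)=\log w$, so that $E(u)\le u$. By \eqref{avv} and \eqref{av0} we have $\av{u|\Delta v|}\le C$. Hence \eqref{family} yields $\av{w^2\log w}\le C\Lambda$. By \eqref{gphi},
\[
\av{g^2\varphi(g)}\le CM^{q-2}r^2\Lambda\le CM^q.
\]

\textbf{Step 4. (the case $\kappa>2$)}
Let $s=\max\{2,q\}$ and $p=s(\kappa-2)$. Take $\eta(u)=w^p$, so that $E(u)\le w^{p+1}$. H\"older's inequality and \eqref{avv} give $\av{w^{p+1}|\Delta v|}\le C\av{w^{p+2}}$. Since $p+2=\frac1s\kappa+(1-\frac1s)(p+\kappa)$, we deduce from \eqref{family} that
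\[
\av{w^{p+\kappa}}\le C\Lambda\av{w^{p+2}}\le C\Lambda\av{w^\kappa}^{1/s}\av{w^{p+\kappa}}^{1-1/s}.
\]
Thus $\av{w^{p+\kappa}}\le C\Lambda^s$.

If $d\le2$, then $s=2$ and $w^{2\kappa-2}(1+\log w)\le Cw^{3\kappa-4}=Cw^{p+\kappa}$. So \eqref{gphi} gives $\av{g^2\varphi(g)}\le CM^{q-2}r^2\Lambda^2\le CM^q$.

If $d\ge3$, then $s=q$ and $g^2\varphi(g)=g^q\le Cr^qw^{q(\kappa-1)}$. The assumption $\kappa\ge q$ says exactly that $q(\kappa-1)\le p+\kappa$. So $\av{g^q}\le Cr^q\Lambda^q\le CM^q$.
\end{proof}

\subsection{The reaction term}
In the $H^{-1}$ norm the damping no longer has a favourable sign. We control it by the next lemma. The frequency cut-off is chosen separately on each level set of $g$, which keeps the constant independent of the size of $\Omega$.

\begin{lem}\label{L:reaction}
Let $Z_1,\dots,Z_m\in\cV$ be orthonormal in $H$, and let $g\ge0$ be bounded and measurable. Then
\[
\int g^2\sum_j\Phi_j^2\le\frac1{16}\sum_j\|U_j\|^2+C\int g^2\varphi(g).
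\]
\end{lem}

\begin{proof}
For fixed $x$, the functional $Z\mapsto P_K\Phi(x)$ on $H$ has squared norm $\sum_{a_k\le K}e_k(x)^2/a_k$. By Bessel's inequality and \eqref{local}, for $K\ge M$,
\begin{equation}\label{low}
\sum_j|P_K\Phi_j(x)|^2\le\sum_{a_k\le K}\frac{e_k(x)^2}{a_k}=\frac{n_K(x)}K+\int_M^K\frac{n_s(x)}{s^2}\,ds\le C\varphi(K).
\end{equation}
For $K<M$ the left-hand side vanishes.

Let $\Omega_n=\{2^{n-1}<8g\le2^n\}$ for $n\in\ZZ$. On $\Omega_n$ we split $\Phi_j$ at $K=2^n$. There $K<16g$, so $\varphi(K)\le C\varphi(g)$. By \eqref{low},
\[
\int g^2\sum_j\Phi_j^2\le C\int g^2\varphi(g)+\frac2{64}\sum_j\sum_{n\in\ZZ}4^n\|(1-P_{2^n})\Phi_j\|^2.
\]
Finally,
\[
\sum_{n\in\ZZ}4^n\|(1-P_{2^n})\Phi_j\|^2=\sum_k(\Phi_j,e_k)^2\sum_{2^n<a_k}4^n\le\frac43\|A\Phi_j\|^2=\frac43\|U_j\|^2.
\]
The lemma follows, as $\frac2{64}\cdot\frac43<\frac1{16}$.
\end{proof}

\subsection{The quadratic form}
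To each $Z\in\cV$ we attach the vector field
\[
\psi=\big(\sqrt M\,\Phi,\ \nabla\Phi,\ \sqrt{\tau M}\,V,\ \sqrt\tau\,\nabla V\big)\in H^1(\Omega;\RR^{2d+2}).
\]
The map $Z\mapsto\psi$ is linear and $\|\psi\|=\|Z\|_H$. By \eqref{elliptic},
\[
M^2\|\Phi\|^2+2M\|\nabla\Phi\|^2+\|D^2\Phi\|^2\le C\|A\Phi\|^2,
\]
and the same holds for $V$. Therefore
\begin{equation}\label{psi}
M\|\psi\|^2+\|\nabla\psi\|^2\le C\|Z\|_\cV^2.
\end{equation}

\begin{lem}\label{L:form}
For $z\in\cB$ and $Z\in\cV$,
\[
\cL_z(Z,Z)\le-\frac38\|Z\|_\cV^2+C\int G|\psi|^2+2\int g^2\Phi^2.
\]
\end{lem}

\begin{proof}
Since $\Delta\Phi=M\Phi-U$ and $\Delta V=MV-AV$, the first two terms of $\cL_z(Z,Z)$ add up to
\begin{align*}
I_1&=-\|U\|^2-\|AV\|^2+\int U\,AV+M\|A^{1/2}\Phi\|^2+(M-1)\|A^{1/2}V\|^2\\
&\le-\frac12\|Z\|_\cV^2+CM\int|\psi|^2.
\end{align*}
In the transport term we insert $U=M\Phi-\Delta\Phi$ and integrate by parts. There are no boundary terms, because $\pan\Phi=\pan v=0$. We obtain
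\begin{align}
\int U\nabla v\cdot\nabla\Phi&=\frac M2\int\nabla v\cdot\nabla(\Phi^2)+\int\nabla\Phi\cdot\nabla(\nabla v\cdot\nabla\Phi)\nonumber\\
&=\int D^2v\,\nabla\Phi\cdot\nabla\Phi-\frac12\int\Delta v\,\big(M\Phi^2+|\nabla\Phi|^2\big).\label{stress}
\end{align}
Hence
\[
I_2=\chi\int U\nabla v\cdot\nabla\Phi\le C\chi\int|D^2v|\,|\psi|^2.
\]
For the remaining terms we use Young's inequality:
\begin{gather*}
I_3=\chi\int u\nabla V\cdot\nabla\Phi\le\frac\chi{2\sqrt\tau}\int u|\psi|^2,\\
I_4=r\int F'(u)U\Phi\le\frac18\|U\|^2+2\int g^2\Phi^2.
\end{gather*}
Adding the four estimates proves the lemma.
\end{proof}

\begin{lem}\label{L:diff}
For $z\in\cB$ and $T>0$, the operator $D(T,z)$ is well defined and compact on $H$. For $z,z'\in\cB$ and $0\le t\le T$,
\begin{gather}
\|S(t)z'-S(t)z\|_H\le C_*(T)\|z'-z\|_H,\label{lip}\\
\|S(t)z'-S(t)z-D(t,z)(z'-z)\|_H\le C_*(T)\|z'-z\|_H^{3/2}.\label{diff}
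\end{gather}
\end{lem}

\begin{proof}
The forms $\cL_z$, $z\in\cB$, are uniformly bounded on $\cV\times\cV$. By Lemma \ref{L:form},
\begin{equation}\label{garding}
\cL_z(Z,Z)\le-\frac38\|Z\|_\cV^2+C_*\|Z\|_H^2.
\end{equation}
Lions' theorem \cite[Section II.3]{T} gives a unique solution of the linearized problem in $C([0,T];H)\cap L^2(0,T;\cV)$. As $\cV\subset H$ compactly, the Aubin-Lions lemma shows that $D(T,z)$ is compact.

The difference $Z=(U,V)=S(t)z'-S(t)z$ satisfies
\[
(\pat Z,\tilde Z)_H=\cL_{S(t)z}(Z,\tilde Z)+R(\tilde Z),
\]
where
\[
R(\tilde Z)=\chi\int U\nabla V\cdot\nabla\tilde\Phi+r\int\big(F(u+U)-F(u)-F'(u)U\big)\tilde\Phi.
\]
Thus
\[
|R(\tilde Z)|\le C_*\|U\|_{L^\infty}\big(\|U\|+\|\nabla V\|\big)\|\tilde Z\|_H.
\]
Take $\tilde Z=Z$. Since $\|U\|_{L^\infty}\le C_*$, the bound \eqref{garding} and Gronwall's lemma give \eqref{lip}. Next, \eqref{interp} with $\gamma=3/4$ and \eqref{lip} give
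\[
|R(\tilde Z)|\le C_*(T)\|z'-z\|_H^{3/2}\|\tilde Z\|_H.
\]
The function $Z-D(t,z)(z'-z)$ solves the linearized problem with source $R$ and zero initial datum. So \eqref{garding} yields \eqref{diff}.
\end{proof}

\subsection{The trace}
\begin{proof}[Proof of Theorem \ref{T:vol}]
Let $z\in\cB$, and let $Z_1,\dots,Z_m\in\cV$ be orthonormal in $H$. The associated fields $\psi_j$ are orthonormal in $L^2$. Set
\[
\rho=\sum_j|\psi_j|^2,\qquad\cD=\sum_j\|Z_j\|_\cV^2.
\]
The Lieb-Thirring inequality (Lemma \ref{L:LT}) and \eqref{psi} give $\int\rho^{q'}\le C\cD$. Since $\int\rho=m$, H\"older's inequality then yields
\begin{equation}\label{Dlower}
\cD\ge c\,m^{q'}|\Omega|^{-2/d}.
\end{equation}
By Lemmas \ref{L:form} and \ref{L:reaction},
\[
\sum_j\cL_z(Z_j,Z_j)\le-\frac14\cD+C\int G\rho+C\int g^2\varphi(g).
\]
The exponents $q$ and $q'$ are conjugate, so Young's inequality bounds the middle term by $\frac18\cD+C\int G^q$. Using \eqref{Dlower}, we arrive at
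\[
\sum_j\cL_z(Z_j,Z_j)\le W(z)-\beta m^{q'},\qquad W(z)=C\int\big(G^q+g^2\varphi(g)\big),
\]
with $\beta=c|\Omega|^{-2/d}$. The function $W$ does not depend on $m$. By Lemma \ref{L:av}, there are $B=C|\Omega|M^q$ and $T_0$ such that
\[
\int_0^TW(S(t)z)\,dt\le BT\qquad\text{for all }z\in\cB,\ T\ge T_0.
\]
The theorem now follows from Lemma \ref{L:liouville}.
\end{proof}

\section{Proof of Theorem \ref{T:upper}: Upper bounds}\label{S:upper}

In this section all balls are closed balls in $H$. Let $m$ be the smallest integer with $\beta m^{q'}\ge2B$. Since $|\Omega|M^{d/2}\ge1$,
\begin{equation}\label{m}
m\le C|\Omega|M^{d/2}\le C\big(1+|\Omega|(\chi+r)^{d/2}\big).
\end{equation}

\textbf{Step 1. (covering the image of a ball)}
Let $T\ge T_0$ be an integer and put $\theta=e^{-BT/m}$. By Theorem \ref{T:vol}, for every $z\in\cB$,
\[
\omega_m(T,z)\le\theta^m,\qquad\omega_j(T,z)\le\theta^{-m}\quad\text{for all }j.
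\]
Let $\alpha_1\ge\alpha_2\ge\cdots$ be the singular values of $D(T,z)$, and let $l$ of them exceed $\theta$. The first inequality shows that $l<m$. The image of the unit ball lies in the product of the box $\prod_{j\le l}[-\alpha_j,\alpha_j]$ and a ball of radius $\theta$ in the orthogonal complement. The box is covered by at most
\[
\prod_{j\le l}\frac{2\alpha_j}\theta\le J:=2^m\theta^{-2m}
\]
cubes of side $2\theta$. Hence the image of the unit ball is covered by at most $J$ balls of radius $\sqrt m\,\theta$.

Put $\vartheta=2(\sqrt m+1)\theta$. We fix $T$ so large that
\[
\vartheta<1,\qquad J\le\vartheta^{-3m}.
\]
Then we choose $\epsilon_0>0$ with $C_*(T)\epsilon_0^{1/2}\le\theta$, where $C_*(T)$ is the constant in \eqref{diff}. After doubling the radii in order to move the centres, we obtain the following property.

\smallskip
\noindent(P) \emph{If $Y\subset\cB$ lies in a ball of radius $\epsilon\le\epsilon_0$ centred in $\cB$, then $S(T)Y$ is covered by at most $J$ balls of radius $\vartheta\epsilon$ centred in $S(T)Y$.}
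\smallskip

Cover $\cB$ by $J_0$ balls of radius $\epsilon_0$ centred in $\cB$. By (P) and induction, $S(nT)\cB$ is covered by at most $J_0J^n$ balls of radius $\epsilon_0\vartheta^n$. Their centres form a set $Y_n\subset S(nT)\cB$.

\textbf{Step 2. (the exponential attractor)}
Let $\cM$ be the closure of
\[
\cM_0=\cA\cup\bigcup_{n\ge0}\ \bigcup_{t\ge0}S(t)Y_n.
\]
It is a compact, positively invariant subset of $\cB$. For $z\in\cB$ and $t=nT+s$ with $0\le s<T$, the estimate \eqref{lip} shows that $S(t)z$ is within $C_*\vartheta^n$ of $S(s)Y_n$. So $\cM$ attracts $\cB$ exponentially in $H$, and also in $X$ by \eqref{interp}. As $\cB$ is absorbing, the same holds for every bounded subset of $X_+$.

We now cover $\cM_0$ at scale $\epsilon_0\vartheta^n$. The set $\cA$ lies in $S(nT)\cB$, and so does $S(t)Y_k$ whenever $k\ge n$ or $t\ge nT$. This part needs at most $J_0J^n$ balls. The rest lies on at most $nJ_0J^n$ arcs $\{S(t)y:0\le t\le nT\}$. Each arc has length at most $C_*n$, because the right-hand sides of \eqref{eq1}-\eqref{eq2} are bounded on $\cB$. In total we need at most
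\[
C_*(1+n)^2J^n\vartheta^{-n}\le C_*(1+n)^2\vartheta^{-(3m+1)n}
\]
balls. Therefore $\dim_f\cM=\dim_f\cM_0\le3m+1$, and \eqref{upper} follows from \eqref{m}.

\textbf{Step 3. (entropy and steady states)}
Fix $\epsilon\le\epsilon_0$ and apply (P) repeatedly, always with radius $\epsilon$. This splits $\cA$ into at most $C_*(\epsilon)J^n$ pieces whose images under $S(kT)$, $0\le k\le n$, have diameter at most $2\epsilon$. So the entropy of $S(T)$ on $\cA$ is at most $\log J$. The entropy of $S(1)$ is then at most
\[
\frac{\log J}T\le\frac{3m}T\log\frac1\theta=3B.
\]

Finally, a nonnegative steady state $z$ belongs to $\cA$. Suppose that its linearization has $n$ eigenvalues with nonnegative real part, counted with algebraic multiplicity. On the corresponding invariant subspace the determinant of $D(T,z)$ is at least $1$. Hence $\omega_n(T,z)\ge1$, and Theorem \ref{T:vol} gives $\beta n^{q'}\le B$. So $n<m$.\qed

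\section{Proof of Theorem \ref{T:lower} and of the corollaries: Lower bounds}\label{S:lower}

\begin{proof}[Proof of Theorem \ref{T:lower}]
The point $z_*=(1,1)$ is a steady state in the interior of $X_+$. The map $S(1)$ is smooth near $z_*$, and its derivative there is compact on $X$. On the plane $\RR^2e_k$ this derivative acts as $e^{L_k}$, where
\[
L_k=\begin{pmatrix}-\lambda_k-r\sigma&\chi\lambda_k\\ 1/\tau&-(\lambda_k+1)/\tau\end{pmatrix}.
\]
The trace of $L_k$ is negative, and $\tau\det L_k=(\lambda_k+1)(\lambda_k+r\sigma)-\chi\lambda_k$. So $L_k$ has one eigenvalue with positive real part if $\det L_k<0$, and none otherwise. Therefore the spectral subspace $X^u$ of the derivative outside the closed unit disc has dimension $\cN$.

By Lemma \ref{L:unstable}, there is a graph over a neighbourhood of $0$ in $X^u$ whose points have backward orbits converging to $z_*$. These orbits stay close to $z_*$, so they lie in $X_+$. They extend to bounded solutions on $\RR$, and hence they lie in $\cA$. The spectral projection is Lipschitz, and it maps $\cA-z_*$ onto a neighbourhood of $0$ in $X^u$. Thus $\dim_H\cA\ge\cN$.
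\end{proof}

\begin{proof}[Proof of Corollary \ref{C:sharp}]
Let $\lambda_*=\max\{1,r\sigma\}$. For $\lambda_*<\lambda\le\chi/5$ we have
\[
(\lambda+1)(\lambda+r\sigma)\le4\lambda^2<\chi\lambda.
\]
By \eqref{weyl},
\[
\cN\ge N(\chi/5)-N(\lambda_*)\ge c|\Omega|\chi^{d/2}-C\big(1+|\Omega|\lambda_*^{d/2}\big).
\]
If $C_1$ is large, the last term is at most half of the preceding one. This gives the lower bound. The upper bound is \eqref{upper}, since $r+|\Omega|^{-2/d}\le\chi$ when $C_1\ge1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:ext}]
For $\chi>(1+\sqrt{r\sigma})^2$, the inequality $(\lambda+1)(\lambda+r\sigma)<\chi\lambda$ holds on a nonempty interval $(\lambda_-,\lambda_+)\subset(0,\infty)$. The eigenvalues of $L\Omega$ are $L^{-2}\lambda_k$. By Weyl's law,
\[
L^{-d}\cN\to w_d|\Omega|\big(\lambda_+^{d/2}-\lambda_-^{d/2}\big)>0\qquad\text{as }L\to\infty.
\]
The upper bound follows from \eqref{upper}, whose constant does not depend on $L$.
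\end{proof}

\appendix
\section{Auxiliary Lemmas}

The first lemma is the Lieb-Thirring inequality \cite{LT} without boundary conditions, compare \cite{GMT}. We give Rumin's proof \cite{R}, which shows that the constant depends only on the shape of $\Omega$.

\begin{lem}\label{L:LT}
Let $\psi_1,\dots,\psi_m\in H^1(\Omega;\RR^{2d+2})$ be orthonormal in $L^2$, and let $\rho=\sum_j|\psi_j|^2$. Then
\[
\int\rho^{1+2/d}\le C\sum_j\big(M\|\psi_j\|^2+\|\nabla\psi_j\|^2\big).
\]
\end{lem}

\begin{proof}
The form domain of $A$ is $H^1(\Omega)$, and we let $A$ and $P_K$ act on each component. Then
\[
M\|\psi_j\|^2+\|\nabla\psi_j\|^2=\int_0^\infty\|(1-P_K)\psi_j\|^2\,dK.
\]
Bessel's inequality and \eqref{local} give
\[
\sum_j|P_K\psi_j(x)|^2\le(2d+2)\,n_K(x)\le CK^{d/2}.
\]
By the triangle inequality in $\ell^2$,
\[
\sum_j|(1-P_K)\psi_j(x)|^2\ge\big(\rho(x)^{1/2}-CK^{d/4}\big)_+^2.
\]
The integral of the right-hand side over $K>0$ equals $c\rho(x)^{1+2/d}$. Integration in $x$ finishes the proof.
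\end{proof}

The next lemma is Liouville's formula for volume elements, in the form of an inequality \cite[Section V.2.3]{T}.

\begin{lem}\label{L:liouville}
Let $z\in\cB$ and $h\in L^1(0,T)$. Suppose that, for $0<t<T$,
\[
\sum_{j=1}^m\cL_{S(t)z}(Z_j,Z_j)\le h(t)
\]
whenever $Z_1,\dots,Z_m\in\cV$ are orthonormal in $H$. Then $\omega_m(T,z)\le\exp\int_0^Th(t)\,dt$.
\end{lem}

We have also used the uniform Gronwall lemma \cite[Lemma III.1.1]{T}.

\begin{lem}\label{L:gronwall}
Let $y\ge0$ be locally absolutely continuous, let $h\ge0$, and assume that $y'\le hy$ on $(t,t+1)$. Then
\[
y(t+1)\le\Big(\int_t^{t+1}y\Big)\exp\int_t^{t+1}h.
\]
\end{lem}

The last lemma is the local unstable manifold theorem, see \cite{BV} and \cite[Chapter 5]{H}.

\begin{lem}\label{L:unstable}
Let $\mathcal S$ be a smooth map of a Banach space $X$, defined near a fixed point $z_*$, with $\mathcal S'(z_*)$ compact. Let $X=X^u\oplus X^{cs}$, where $X^u$ is the spectral subspace of $\mathcal S'(z_*)$ for $\{|\zeta|>1\}$. Then there is a Lipschitz map $\Gamma$ from a neighbourhood of $0$ in $X^u$ to $X^{cs}$, with $\Gamma(0)=0$, such that each point $z_*+\xi+\Gamma(\xi)$ has a backward orbit that remains near $z_*$ and converges to it.
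\end{lem}

\end{document}
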